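\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage{boxedminipage,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\NP}{{\sf NP}}
\newcommand{\step}[2]{\medskip\noindent{\bfseries Step #1. }{\itshape #2}\\}
\newcommand{\problemdef}[3]{
\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{#1}\\[2pt]
\begin{tabular}{r p{0.78\textwidth}}
\textit{~~~~Instance:} & {#2}\\
\textit{Question:} & {#3}
\end{tabular}
\end{boxedminipage}
\end{center}}

\title{Dichotomies for Odd Cycle Transversal and Its Connected Variant on $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Graphs with no induced copy of a graph~$H$ are called $H$-free.
We determine the complexity of {\sc Odd Cycle Transversal} and {\sc Connected Odd Cycle Transversal} on $H$-free graphs for every~$H$.
The first problem is polynomial-time solvable if~$H$ is an induced subgraph of $sP_4$ or $sP_1+P_5$ for some~$s$, and the second if~$H$ is an induced subgraph of $sP_3$ or $sP_1+P_5$ for some~$s$.
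All other cases are \NP-complete.
For $sP_4$-free graphs only a quasi-polynomial algorithm was known.
Our main tool is that the independent sets of such a graph can be covered, in polynomial time, by polynomially many induced cographs.
This also gives polynomial-time algorithms for {\sc Vertex Cover} and {\sc Feedback Vertex Set} on $sP_4$-free graphs.
Finally, we show that {\sc Connected Feedback Vertex Set} is polynomial-time solvable on $sP_3$-free graphs and on $(sP_1+P_5)$-free graphs, but \NP-complete on $P_6$-free graphs and on $(P_4+P_5)$-free graphs.
\end{abstract}

\section{Introduction}\label{s-intro}

Many classical graph problems ask for a small set of vertices whose removal leaves a graph with a simple structure.
A set~$S$ of vertices of a graph~$G$ is a \emph{vertex cover} if $G-S$ has no edges, a \emph{feedback vertex set} if $G-S$ is a forest, and an \emph{odd cycle transversal} if $G-S$ is bipartite.
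Given~$G$ and an integer~$k$, the problems {\sc Vertex Cover}, {\sc Feedback Vertex Set} and {\sc Odd Cycle Transversal} ask for such a set with at most~$k$ vertices.
Their \emph{connected} variants also require~$S$ to induce a connected subgraph.
In their \emph{weighted} variants the vertices have non-negative rational weights, and the weight of~$S$ is to be minimized.

All of these problems are \NP-hard.
We study them on \emph{$H$-free} graphs, that is, graphs with no induced subgraph isomorphic to a fixed graph~$H$, and ask the following question.

\medskip\noindent
{\it For exactly which graphs~$H$ can the cycle transversal problems and their connected variants be solved in polynomial time on $H$-free graphs?}

\medskip\noindent
We write~$P_r$ for the path on~$r$ vertices, $G_1+G_2$ for a disjoint union, and~$sG$ for the disjoint union of~$s$ copies of~$G$.

\subsection{The Graph $H$ Is Not a Linear Forest}\label{s-claw}

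A \emph{linear forest} is a disjoint union of paths.
Every other graph contains an induced cycle or an induced claw~$K_{1,3}$.
The two cycle transversal problems and their connected variants are \NP-complete on graphs of large girth and on line graphs; see Chiarelli et al.~\cite{CHJMP18} and the summary in~\cite{DFJPPR20}.
So all four are \NP-complete on $H$-free graphs whenever~$H$ is not a linear forest.

\subsection{The Graph $H$ Is a Linear Forest}

Our starting point is the paper of Dabrowski, Feghali, Johnson, Paesani, Paulusma and Rz\k{a}\.{z}ewski~\cite{DFJPPR20}.
They solved all four problems in polynomial time for $H=sP_1+P_3$, and the connected variants for $H=P_4$; the case $H=sP_2$ had been settled in~\cite{CHJMP18}.
They also proved that {\sc Odd Cycle Transversal} and its connected variant are \NP-complete on graphs that are both $(P_2+P_5)$-free and $P_6$-free.
Among their open problems are the cases $H=sP_1+P_4$ and $H=P_5$, and whether {\sc Connected Feedback Vertex Set} is \NP-complete on $P_r$-free graphs for some~$r$.
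We know of no later results on the two connected variants for $H$-free graphs.

There has been much progress without the connectivity condition.
{\sc Feedback Vertex Set} is polynomial-time solvable for $H=sP_3$ and $H=sP_1+P_5$~\cite{PPR22} and for $H=P_6$~\cite{CMPPR24}, and quasi-polynomial-time solvable for every linear forest~$H$~\cite{GLPPR21}.
{\sc Odd Cycle Transversal} is polynomial-time solvable for $H=P_5$~\cite{ALLRSS25}, for $H=sP_1+P_5$~\cite{HSSW24} and for $H=sP_3$~\cite{GLMN25}.
This leaves only induced subgraphs of~$sP_4$.

For these, Galby, de Lima, Munaro and Nikabadi~\cite{GLMN26} recently gave an algorithm with running time $n^{O(\log n)}$ for fixed~$s$.
They call a family of vertex sets of~$G$ \emph{$P_4$-amiable} if each member induces a $P_4$-free graph and each independent set of~$G$ is contained in a member.
They construct such a family of size $n^{O(\log n)}$ in every $sP_4$-free graph (see also~\cite{NR26}), and then spend polynomial time on each pair of members.

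\subsection{Our Results}

We complete the classification for {\sc Odd Cycle Transversal} and for its connected variant.

\begin{theorem}\label{t-dich1}
On $H$-free graphs, {\sc Odd Cycle Transversal} is polynomial-time solvable if~$H$ is an induced subgraph of $sP_4$ or $sP_1+P_5$ for some $s\geq 1$, and \NP-complete otherwise.
\end{theorem}

\begin{theorem}\label{t-dich2}
On $H$-free graphs, {\sc Connected Odd Cycle Transversal} is polynomial-time solvable if~$H$ is an induced subgraph of $sP_3$ or $sP_1+P_5$ for some $s\geq 1$, and \NP-complete otherwise.
\end{theorem}

In Section~\ref{s-p4} we prove that a $P_4$-amiable family of an $sP_4$-free graph can be computed in polynomial time.
We deduce polynomial-time algorithms for the weighted variants of {\sc Vertex Cover}, {\sc Feedback Vertex Set} and {\sc Odd Cycle Transversal} on these graphs.
In Sections~\ref{s-p3} and~\ref{s-p5} we solve both connected cycle transversal problems for $H=sP_3$ and $H=sP_1+P_5$.
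In Section~\ref{s-hard} we prove our hardness results and derive Theorems~\ref{t-dich1} and~\ref{t-dich2}.
In particular, {\sc Connected Feedback Vertex Set} on $P_r$-free graphs is polynomial-time solvable for $r\leq 5$ and \NP-complete for $r\geq 6$.
Table~\ref{t-table} gives an overview.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|l|l|}
\hline
 & $sP_3$ & $sP_1+P_5$ & $sP_4$ & $P_4+P_5$ & $P_6$\\
\hline
FVS & P~\cite{PPR22} & P~\cite{PPR22} & P$*$ & open & P~\cite{CMPPR24}\\
\hline
OCT & P~\cite{GLMN25} & P~\cite{HSSW24} & P$*$ & \NP-c~\cite{DFJPPR20} & \NP-c~\cite{DFJPPR20}\\
\hline
Connected FVS & P$*$ & P$*$ & open & \NP-c$*$ & \NP-c$*$\\
\hline
Connected OCT & P$*$ & P$*$ & \NP-c$*$ & \NP-c~\cite{DFJPPR20} & \NP-c~\cite{DFJPPR20}\\
\hline
\end{tabular}
\vspace*{2mm}
\caption{{\sc Feedback Vertex Set} (FVS), {\sc Odd Cycle Transversal} (OCT) and their connected variants on $H$-free graphs. Each column gives~$H$, with $s\geq 2$ fixed. A star marks a result of this paper.}\label{t-table}
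\end{table}

Like the algorithms in~\cite{DFJPPR20}, our algorithms for the connected variants allow some vertices of the solution to be prescribed.

\problemdef{Connected Odd Cycle Transversal Extension}{a graph $G$, a set $W\subseteq V(G)$ and an integer $k$.}{is $W$ contained in a connected odd cycle transversal of $G$ with at most $k$ vertices?}

\noindent
{\sc Connected Feedback Vertex Set Extension} is defined in the same way.
As it is easy to test whether the empty set is a solution, we only look for non-empty ones.

\begin{remark}
Throughout, $s$ is a constant.
To \emph{guess} an object means to branch over a polynomial number of candidates, which can be listed in polynomial time.
Each of our algorithms makes a bounded number of guesses in each branch.
We describe the branch in which all guesses are right, and abandon any branch whose result fails to have the required form.
\end{remark}

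\section{Preliminaries}\label{s-pre}

Let~$G$ be a graph with vertex set~$V$, and let $n=|V|$.
For $A\subseteq V$, the set~$N[A]$ consists of~$A$ and all vertices with a neighbour in~$A$, and $N(A)=N[A]\setminus A$.
We write $A+u$ for $A\cup\{u\}$.
We identify~$A$ with the induced subgraph~$G[A]$, so we speak of connected sets, $P_4$-free sets and components of a set.
Two sets~$A$ and~$B$ \emph{touch} if $N[A]\cap B\neq\emptyset$, and are \emph{anti-complete} otherwise.
They are \emph{complete} to each other if every vertex of~$A$ is adjacent to every vertex of~$B$.
A set $M\subseteq A$ is a \emph{module} of~$A$ if every vertex of $A\setminus M$ is complete or anti-complete to~$M$.

A set is $P_3$-free exactly when its components are cliques.
A $P_4$-free graph, or \emph{cograph}, with at least two vertices is disconnected or has a disconnected complement.
Its \emph{children} are its components in the first case, and the components of its complement in the second.
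The \emph{parts} of a $P_4$-free set~$A$ are~$A$, its children, their children, and so on.
There are at most~$2|A|$ parts, and each is a module of~$A$.
We also use the standard fact that contracting an edge preserves $H$-freeness when~$H$ is a linear forest.

Two sets are \emph{nested} if one contains the other.
A family of non-empty sets is \emph{laminar} if any two members are disjoint or nested.

\begin{lemma}\label{l-traces}
Let~$J$ be a maximal independent set of a $P_4$-free graph.
Then the sets $\sigma(u)=N[u]\cap J$ form a laminar family, and~$\sigma(u)$ and~$\sigma(v)$ are nested whenever~$u$ and~$v$ are adjacent.
\end{lemma}

\begin{proof}
The sets are non-empty because~$J$ is maximal.
Suppose that $x\in\sigma(u)\setminus\sigma(v)$ and $y\in\sigma(v)\setminus\sigma(u)$.
If~$u$ and~$v$ are adjacent, then $u,v\notin J$ and $xuvy$ is an induced~$P_4$.
If they are non-adjacent and $z\in\sigma(u)\cap\sigma(v)$, then $u,v\notin J$ and $xuzv$ is an induced~$P_4$.\qed
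\end{proof}

\begin{lemma}\label{l-laminar}
Let~$\mathcal L$ be a finite laminar family.
\begin{itemize}
\item[(i)] If~$\mathcal L$ has no $p+1$ pairwise disjoint members, then some set of at most~$p$ elements meets all its members.
\item[(ii)] If each of $\mathcal L_1,\ldots,\mathcal L_p\subseteq\mathcal L$ has~$p$ pairwise disjoint members, then there are pairwise disjoint sets $L_1\in\mathcal L_1,\ldots,L_p\in\mathcal L_p$.
\end{itemize}
\end{lemma}

\begin{proof}
For~(i), take one element from each minimal member.
For~(ii), keep only~$p$ disjoint members of each~$\mathcal L_i$, and choose a minimal set~$L$ among all those kept, say from~$\mathcal L_p$.
Every kept set that meets~$L$ contains it, so each~$\mathcal L_i$ has at most one such set.
Remove these sets and use induction on~$p$.\qed
\end{proof}

\begin{lemma}\label{l-minimax}
Let~$\mathcal Q\neq\emptyset$ and~$\Omega$ be finite sets.
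For $Q\in\mathcal Q$, let $R(Q),T(Q)\subseteq\Omega$ with $|R(Q)|\leq t$.
Suppose that for all $Q_1,\ldots,Q_m\in\mathcal Q$, not necessarily distinct, there are $i\neq j$ with $R(Q_i)\cap T(Q_j)\neq\emptyset$.
Then there is a probability distribution~$\mu$ on~$\Omega$ with $\mu(T(Q))\geq 1/(tm^2)$ for every $Q\in\mathcal Q$.
\end{lemma}

\begin{proof}
Draw $Q_1,\ldots,Q_m$ independently from an arbitrary distribution on~$\mathcal Q$.
By the union bound, $R(Q_1)$ meets~$T(Q_2)$ with probability at least~$1/m^2$.
This remains true for some fixed value of~$Q_1$, so some element of~$\Omega$ lies in~$T(Q_2)$ with probability at least $1/(tm^2)$.
The minimax theorem now gives~$\mu$.\qed
\end{proof}

Our two algorithms that construct an induced forest begin by guessing a bounded part of it, as is done in~\cite{PPR22}.

\begin{lemma}\label{l-forest}
Let $t\in\{3,4\}$ and let~$F$ be an $sP_t$-free forest.
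There is a set~$X$ of at most~$10s^2$ vertices such that $F-X$ is $P_t$-free and each component of $F-X$ is joined to~$X$ by at most one edge.
\end{lemma}

\begin{proof}
Root every component of~$F$ and let $X_0=\emptyset$.
While $F-X_0$ contains a~$P_t$, choose one whose top vertex~$v$ is as deep as possible, and add~$v$ and its parent (if any) to~$X_0$.
Every~$P_t$ that was available at this point and touches the chosen path contains~$v$ or its parent.
So the chosen paths are pairwise anti-complete, and $|X_0|<2s$.
In each component of~$F$ that meets~$X_0$, take the smallest subtree containing its vertices of~$X_0$, and let~$X$ be the union of these subtrees.
Then~$X$ is a union of fewer than~$2s$ paths, each with fewer than~$5s$ vertices.
Two edges from a component of $F-X$ to~$X$ would create a cycle.\qed
\end{proof}

We need three known results in Section~\ref{s-p5}.

\begin{theorem}[\cite{BT90}]\label{t-bt}
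Every connected $P_5$-free graph has a dominating clique or a dominating induced~$P_3$.
\end{theorem}

\begin{theorem}[\cite{LVV14}]\label{t-lvv}
Given a $P_5$-free graph~$G$, one can compute in polynomial time a family~$\Pi$ of vertex sets with the following property.
For every maximal independent set~$I$ with $|I|\geq 2$, edges can be added to~$G$ to give a chordal graph in which~$I$ is independent and whose maximal cliques all belong to~$\Pi$.
\end{theorem}

\begin{theorem}[\cite{PPR22,HSSW24}]\label{t-weighted}
For every $s\geq 0$, the weighted variants of {\sc Feedback Vertex Set} and {\sc Odd Cycle Transversal} are polynomial-time solvable on $(sP_1+P_5)$-free graphs.
\end{theorem}

\section{The Case $\mathbf{H=sP_4}$}\label{s-p4}

We construct a $P_4$-amiable family with the help of three lemmas.
The first two show that a bounded number of guesses make a known cograph compatible with an unknown independent set.
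The third deals with unions of cographs.

The first proof adapts the double sampling argument for $\varepsilon$-nets~\cite{HW87}; duality and $\varepsilon$-nets were combined in a related setting in~\cite{BLT14}.
We cannot apply the $\varepsilon$-net theorem itself, because the vertices of a clique may have arbitrary neighbourhoods in an independent set.

\begin{lemma}\label{l-hit}
For all $s,t\geq 2$ there is a constant~$h$ with the following property.
Let~$G$ be an $sP_t$-free graph, $I$ an independent set, $A$ a $P_4$-free set and~$J$ a maximal independent set of~$G[A]$.
Then there is a set $Z\subseteq I\cup J$ with $|Z|\leq h$ such that $(A\setminus N[Z])\cup I$ is $P_t$-free.
\end{lemma}

\begin{proof}
For $a\in A$, let $\sigma(a)=N[a]\cap J$ and fix $j(a)\in\sigma(a)$.
The \emph{width} of a set $B\subseteq A$ is the largest number of vertices $a\in B$ with pairwise disjoint sets~$\sigma(a)$.
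By Lemmas~\ref{l-traces} and~\ref{l-laminar}(i), a set of width~$p$ lies in~$N[Z]$ for some $Z\subseteq J$ with $|Z|\leq p$.
We may assume that $A\cup I$ contains an induced~$P_t$.

\step{1}{Find a fractional solution.}
For an induced~$P_t$ with vertex set $Q\subseteq A\cup I$, let
\[
T(Q)=N[Q\setminus I]\cap(I\cup J)\quad\mbox{and}\quad R(Q)=(Q\cap I)\cup\{j(a)\mid a\in Q\setminus I\}.
\]
Every vertex of $Q\cap I$ has a neighbour in $Q\setminus I$, so $Q\cap I\subseteq T(Q)$.
Suppose that two such paths~$Q$ and~$Q'$ touch, say $u\in Q$ and $u'\in Q'$ are equal or adjacent.
If $u\in I$, then $u\in R(Q)\cap T(Q')$, and the case $u'\in I$ is symmetric.
Otherwise~$\sigma(u)$ and~$\sigma(u')$ are nested, so $j(u)\in T(Q')$ or $j(u')\in T(Q)$.
As~$G$ is $sP_t$-free, Lemma~\ref{l-minimax} applies with $m=s$ and gives a distribution~$\mu$ on $I\cup J$.

Let $\delta=1/(2t^2s^2)$, and call $a\in A\setminus I$ \emph{heavy} if $\mu(N(a)\cap I)\geq\delta$.
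Every~$Q$ contains a vertex $a\notin I$ that is heavy or has $\mu(\sigma(a))\geq\delta$.
The vertices of the second kind form a set of width at most~$1/\delta$.
So it suffices to find a bounded number of vertices of~$I$ such that the heavy vertices adjacent to none of them form a set of bounded width.
We may assume that a heavy vertex exists.

\step{2}{Count the neighbourhoods in a sample.}
Fix an integer $m\geq 8/\delta$ with $(2m+1)^{st}2^{-\delta m/2}<1/3$, and let $r=4^m$.
Given $x_1,\ldots,x_{2m}\in I$, the \emph{pattern} of $a\in A\setminus I$ is $\{i\mid x_i\in N(a)\}$.
A pattern is \emph{popular} if the vertices with that pattern form a set of width at least~$r$.
We claim that at most $(2m+1)^{st}$ patterns are popular.

There are at most~$r$ patterns.
By Lemma~\ref{l-laminar}(ii), we can choose one vertex for each popular pattern so that their sets~$\sigma(a)$ are pairwise disjoint.
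By Lemma~\ref{l-traces}, the chosen vertices are independent.
If the claim fails, then the Sauer--Shelah lemma~\cite{Sa72} gives~$st$ vertices of~$I$ on which the chosen vertices realize every possible neighbourhood.
Then~$G$ contains every bipartite graph on~$st$ vertices as an induced subgraph, including~$sP_t$, a contradiction.

\step{3}{Sample.}
Suppose that for all $x_1,\ldots,x_m\in I$, the heavy vertices adjacent to none of them form a set of width at least $2^{m+2}r$.
Draw $x_1,\ldots,x_{2m}$ independently from~$\mu$ conditioned on~$I$.
Let~$\mathcal E$ be the event that some popular pattern of size at least $\delta m/2$ is contained in $\{m+1,\ldots,2m\}$.

Given $x_1,\ldots,x_m$, fix $2^{m+2}r$ heavy vertices that are adjacent to none of them and have pairwise disjoint sets~$\sigma(a)$.
By Chebyshev's inequality, each has a pattern of size at least $\delta m/2$ with probability at least $1-4/(\delta m)\geq 1/2$.
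So, with probability at least~$1/3$, this holds for at least a quarter of them.
These have at most~$2^m$ different patterns, so~$r$ of them share a pattern.
Hence $\Pr(\mathcal E)\geq 1/3$.

On the other hand, the distribution does not change if we swap~$x_i$ and~$x_{m+i}$ with probability~$1/2$, independently for each~$i$.
For a fixed sequence, these swaps take a given pattern of size at least $\delta m/2$ into $\{m+1,\ldots,2m\}$ with probability at most $2^{-\delta m/2}$.
By Step~2, $\Pr(\mathcal E)\leq(2m+1)^{st}2^{-\delta m/2}<1/3$.
This contradiction proves the lemma with $h=1/\delta+m+2^{m+2}r$.\qed
\end{proof}

\begin{lemma}\label{l-clean}
Given an $sP_4$-free graph~$G$ and a $P_4$-free set~$A$, one can compute in polynomial time a family of subsets of~$A$ such that, for every independent set~$I$ of~$G$, some member~$A'$ contains $A\cap I$ and has the property that $A'\cup I$ is $P_4$-free.
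\end{lemma}

\begin{proof}
We may assume that $s\geq 2$.
List the sets $(A\setminus N[Z])\cup Z'$ with $|Z|\leq h$ and $Z'\subseteq Z\cap A$.
Given~$I$, apply Lemma~\ref{l-hit} with $J\supseteq A\cap I$ and take $Z'=Z\cap A\cap I$.
No vertex of $A\cap I$ has a neighbour in $I\cup J$, so the resulting set contains $A\cap I$.\qed
\end{proof}

\begin{lemma}\label{l-merge}
Let~$p$ be a constant.
Given an $sP_4$-free graph~$G$ and $P_4$-free sets $A_1,\ldots,A_p$, one can compute a $P_4$-amiable family of $G[A_1\cup\cdots\cup A_p]$ in polynomial time.
\end{lemma}

\begin{proof}
It suffices to consider two sets~$A$ and~$B$, since we can then combine~$A_p$ with each member of a family for $A_1\cup\cdots\cup A_{p-1}$.
We may assume that~$A$ and~$B$ are disjoint.
Fix a maximal independent set~$I$ of $G[A\cup B]$, and let $\tau(u)=N[u]\cap I$.
We will delete vertices outside~$I$ until $A\cup B$ is $P_4$-free.
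The names~$A$ and~$B$ always refer to what remains of the two sets.

\step{1}{Make each side compatible with $I$ and with single vertices of the other side.}
By Lemma~\ref{l-clean}, after two guesses $A\cup I$ and $B\cup I$ are $P_4$-free.
So Lemma~\ref{l-traces} applies to~$\tau$ on each of these sets.
Delete every $b\in B$ for which $A+b$ is not $P_4$-free, and every $a\in A$ for which $B+a$ is not $P_4$-free.
No vertex of~$I$ is deleted.

\medskip
Let $A^\circ=\{a\in A\mid\tau(a)\subseteq B\}$ and $B^\circ=\{b\in B\mid\tau(b)\subseteq A\}$.
Both sets are disjoint from~$I$.

\step{2}{Ensure that no $a\in A^\circ$ has neighbours $b,b'\in B^\circ$ with $\tau(b)\cap\tau(b')=\emptyset$.}
Suppose that $aa'$ is an edge in~$A^\circ$ and that $b\in B^\circ$ is adjacent to~$a$ but not to~$a'$.
For $x\in\tau(b)$, the path $xbaa'$ is an induced~$P_4$ in $A+b$, which is impossible.
So all vertices of a component of~$A^\circ$ have the same neighbours in~$B^\circ$.
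Let~$A^*$ contain one vertex from each component of~$A^\circ$.

Apply Lemma~\ref{l-hit} to the independent set~$A^*$, the $P_4$-free set $D=B^\circ\cup(I\cap A)$ and its maximal independent set $I\cap A$.
This gives a bounded set $Z\subseteq A^*\cup(I\cap A)$ such that $(D\setminus N[Z])\cup A^*$ is $P_4$-free.
Guess each $z\in Z\cap I$ and delete~$N(z)$.
For each $z\in Z\cap A^*$, guess a vertex $y\in\tau(z)$ and delete every $b\in B$ for which $A\cup\{y,b\}$ is not $P_4$-free; here~$A$ is taken as it was at the start of this step.
This deletes no vertex of~$I$, since $A\cup I$ is $P_4$-free.
It does delete every neighbour $b\in B^\circ$ of~$z$, since $yzbx$ is an induced~$P_4$ for $x\in\tau(b)$.
So no remaining vertex of~$B^\circ$ lies in~$N[Z]$.

Now suppose that $a,b,b'$ as in the heading of this step remain.
Let $a^*\in A^*$ be the vertex chosen for the component of~$a$, and let $x\in\tau(b)$.
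Then $x\notin Z$ because $b\notin N[Z]$, and~$x$ has no neighbour in $A^*\cup I$.
By Lemma~\ref{l-traces}, $b$ and~$b'$ are non-adjacent.
So $xba^*b'$ is an induced~$P_4$ in $(D\setminus N[Z])\cup A^*$, a contradiction.

\step{3}{Destroy the remaining copies of $P_4$.}
For each $u\in A\cup B$ fix $\rho(u)\in\tau(u)$, on the same side ($A$ or~$B$) as~$u$ unless $u\in A^\circ\cup B^\circ$.
For an induced~$P_4$ with vertex set $Q\subseteq A\cup B$, let $R(Q)=\{\rho(u)\mid u\in Q\}$ and $T(Q)=N[Q]\cap I$.
We claim that the hypothesis of Lemma~\ref{l-minimax} holds with $m=9s$.

Suppose that $Q_1,\ldots,Q_{9s}$ violate it.
If~$u$ and~$v$ lie on different paths, then $\rho(u)\notin\tau(v)$ and $\rho(v)\notin\tau(u)$.
So the paths are disjoint.
Moreover, if~$u$ and~$v$ are on the same side, then by Lemma~\ref{l-traces} they are non-adjacent and $\tau(u)\cap\tau(v)=\emptyset$.
Thus every edge between different paths joins some $a\in A$ to some $b\in B$.
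Direct it from~$b$ to~$a$ if $a\notin A^\circ$, and from~$a$ to~$b$ otherwise.

Suppose that a vertex~$u$ has out-neighbours~$v$ and~$v'$ on two different paths.
If $v\notin A^\circ\cup B^\circ$, then $\rho(v)vuv'$ is an induced~$P_4$ with three vertices on one side, contrary to Step~1.
The same applies to~$v'$.
By the choice of directions, it follows that $u\in A^\circ$ and $v,v'\in B^\circ$, contrary to Step~2.
So each path sends edges to at most four other paths.
The graph that records which paths touch is therefore $8$-degenerate, and hence $9$-colourable.
So~$s$ of the paths are pairwise anti-complete, a contradiction.
This proves the claim.

If any induced~$P_4$ remains, let~$\mu$ be the distribution on~$I$ given by Lemma~\ref{l-minimax}, and let $\delta=1/(36s)^2$.
As~$T(Q)$ is the union of the sets~$\tau(u)$ with $u\in Q\setminus I$, every~$Q$ has a vertex $u\notin I$ with $\mu(\tau(u))\geq\delta$.
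By Lemma~\ref{l-laminar}(i), applied once to each side, some set of at most~$2/\delta$ vertices of~$I$ meets all such sets~$\tau(u)$.
We guess these vertices and delete their neighbours.
What remains is $P_4$-free and contains~$I$.\qed
\end{proof}

We can now prove our main structural result.

\begin{theorem}\label{t-amiable}
For every $s\geq 1$, a $P_4$-amiable family of an $sP_4$-free graph can be computed in polynomial time.
\end{theorem}

\begin{proof}
We use induction on~$s$.
If~$G$ is $P_4$-free, we return~$\{V\}$.
Otherwise $s\geq 2$, and for each induced~$P_4$, say~$Q$, we compute a $P_4$-amiable family of the $(s-1)P_4$-free graph $G-N[Q]$.
Fix an independent set~$I$.
By Lemma~\ref{l-merge}, it suffices to find, with a bounded number of guesses, at most seven $P_4$-free sets whose union contains~$I$.

Call a set $F\subseteq I$ \emph{linking} if $F\cap N[Q]\cap N[Q']\neq\emptyset$ for all induced copies~$Q$ and~$Q'$ of~$P_4$, including the case $Q=Q'$.
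If~$F$ is not linking, then it is covered by two sets that we can guess, one from the family for $G-N[Q]$ and one from the family for $G-N[Q']$.
So we may assume that~$I$ is linking.

\step{1}{Find a cograph that contains a linking set.}
Let $F\subseteq I$ be a minimal linking set and let $f\in F$.
As $F\setminus\{f\}$ is not linking, we can guess three $P_4$-free sets that cover~$F$.
By Lemmas~\ref{l-merge} and~\ref{l-clean}, we can then guess a set $A\supseteq F$ such that $A\cup I$ is $P_4$-free.
Delete from~$G$ every vertex~$u$ for which $A+u$ is not $P_4$-free.
This keeps $A\cup I$, and~$F$ remains linking.
We may assume that~$G$ still contains an induced~$P_4$.

We will use the following observation twice.
\begin{itemize}
\item[(1)] Let $u\notin A$ have a neighbour in a connected set $B\subseteq A$, and a neighbour $z\in A$ that is anti-complete to~$B$. Then~$u$ is complete to~$B$.
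\end{itemize}
Indeed, otherwise~$B$ has an edge~$yy'$ such that $zuyy'$ is an induced~$P_4$ in $A+u$.

\step{2}{Pass to one part of $A$.}
Guess a minimal part~$M$ of~$A$ such that $N[Q_0]\cap F\subseteq M$ for some induced copy~$Q_0$ of~$P_4$.
As~$F$ is linking, every induced~$P_4$ touches $F\cap M$.
In particular, $F\cap M\neq\emptyset$ and $V\setminus N[M]$ is $P_4$-free.
If $|M|=1$, then $I\subseteq M\cup(V\setminus N[M])$ and we are done.
If $|M|\geq 2$ and~$M$ is connected, then the independent set $F\cap M$ lies in one child of~$M$, contrary to minimality.
So let~$M$ have components $M_1,\ldots,M_p$, where $p\geq 2$.

Let~$V'$ consist of~$M$ and the vertices of~$N(M)$ that are not complete to~$M$.
Then $I\subseteq V'\cup(V\setminus N[M])$, and $V'\cap A=M$ because~$M$ is a module of~$A$.
We claim that~$V'$ is anti-complete to $F\setminus M$.
Let $z\in F\setminus M$, and let~$M^+$ be the part of which~$M$ is a child.
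As~$M$ is disconnected, $M^+$ is connected and $M^+\setminus M$ is complete to~$M$.
Since~$z$ has no neighbour in $F\cap M$, it lies outside the module~$M^+$ and is anti-complete to it.
By~(1), $z$ has no neighbour in $V'\setminus M$ either, which proves the claim.

For $u\in V'$, let $\lambda(u)=\{i\mid N[u]\cap M_i\neq\emptyset\}$, which is non-empty.
For $Q\subseteq V'$, let $\lambda(Q)=\bigcup_{u\in Q}\lambda(u)$.
Let $\Phi=\{i\mid F\cap M_i\neq\emptyset\}$.
The claim, the fact that~$F$ is linking and the minimality of~$M$ give the following.
\begin{itemize}
\item[(2)] If $Q,Q'\subseteq V'$ are induced copies of~$P_4$, then $\lambda(Q)\cap\lambda(Q')\cap\Phi\neq\emptyset$ and $|\lambda(Q)|\geq 2$.
\end{itemize}
We partition~$V'$ into \emph{classes} according to the value of~$\lambda$.

\step{3}{Cover the vertices with $|\lambda(u)|=1$.}
Let~$V_1$ be the set of these vertices.
By~(2), each class in~$V_1$ is $P_4$-free.
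If~$V_1$ contains an induced copy~$Q$ of~$P_4$, then by~(2) the classes in~$V_1$ that do not meet~$Q$ have a $P_4$-free union.
So we can cover~$V_1$ by at most five $P_4$-free sets.

\step{4}{Cover the vertices of $I$ with $|\lambda(u)|\geq 2$.}
Let $U=V'\setminus V_1$.
By~(1), each $u\in U$ is complete to~$M_i$ for every $i\in\lambda(u)$.
Hence $\lambda(v)\cap\Phi=\emptyset$ for every $v\in I\cap U$.
By~(2), a class in~$U$ that contains an induced~$P_4$ is therefore disjoint from~$I$.
Remove all such classes from~$U$.

Say that $u,v\in U$ \emph{conflict} if $M\cup\{u,v\}$ contains an induced~$P_4$.
Such a path~$Q$ contains both~$u$ and~$v$, and as it is connected, $\lambda(Q)=\lambda(u)\cup\lambda(v)$.
Suppose that~$u$ and~$v$ do not conflict and $\lambda(u)\neq\lambda(v)$.
If they are adjacent, then~$\lambda(u)$ and~$\lambda(v)$ are nested; if they are non-adjacent, then these sets are disjoint.
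Otherwise~$u$, $v$ and two vertices from different components of~$M$ would induce a~$P_4$.

It follows that every conflict-free subset of~$U$ is $P_4$-free.
Indeed, let~$Q$ be an induced~$P_4$ in such a set, and let~$\Sigma$ be maximal among the sets~$\lambda(u)$ with $u\in Q$.
These sets form a laminar family and~$Q$ is connected, so all of them lie in~$\Sigma$.
Then $\{u\in Q\mid\lambda(u)=\Sigma\}$ is complete to the rest of~$Q$.
As the complement of~$P_4$ is connected, $Q$ lies in one class, and that class was removed.

It remains to find a conflict-free set containing $I\cap U$.
Call $u\in U$ \emph{bad} if it conflicts with some $v\in I\cap U$.
No vertex of~$I$ is bad, since $M\cup I$ is $P_4$-free.
For such~$u$ and~$v$ we have $\lambda(v)\cap\Phi=\emptyset$, so~(2) gives the following.
\begin{itemize}
\item[(3)] If~$u$ is bad, then~$\lambda(u)$ meets~$\Phi$, meets~$\lambda(u')$ for every bad~$u'$, and meets $\lambda(w)\cup\lambda(w')$ for every conflicting pair $w,w'$.
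\end{itemize}

Order~$U$ so that $|\lambda(u)|$ is non-increasing.
Guess the last bad vertex~$u^*$ that conflicts with no earlier vertex of~$I$, and let
\[
U'=\{w\in U\mid w\mbox{ precedes }u^*\mbox{ and }\lambda(w)\cap\lambda(u^*)=\emptyset\}.
\]
By~(3), $U'$ is conflict-free and contains no bad vertex.
Let $v\in I\cap U$ precede~$u^*$.
As~$v$ and~$u^*$ do not conflict, $\lambda(v)$ and~$\lambda(u^*)$ are nested or disjoint.
They are not nested, because $|\lambda(v)|\geq|\lambda(u^*)|$ and only~$\lambda(u^*)$ meets~$\Phi$.
So $v\in U'$.

Now scan the vertices after~$u^*$ in order, adding each to~$U'$ unless it conflicts with a vertex already there.
(If~$u^*$ does not exist, start with $U'=\emptyset$ and scan all of~$U$.)
By induction, $U'$ always contains all earlier vertices of~$I$ and no bad vertex.
Indeed, a scanned bad vertex conflicts with an earlier vertex of~$I$ and is rejected, while a scanned vertex of~$I$ conflicts only with bad vertices and is accepted.
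So the final set~$U'$ is $P_4$-free and contains $I\cap U$.
Together with $V\setminus N[M]$ and the sets from Step~3, it covers~$I$.\qed
\end{proof}

A maximum weight independent set of a cograph is easily found by recursion over its parts.
Doing so for each member of the family gives our first algorithm.

\begin{corollary}\label{c-vc}
For every $s\geq 1$, the weighted variant of {\sc Vertex Cover} is polynomial-time solvable on $sP_4$-free graphs.
\end{corollary}

For induced forests we modify the blob graph method of~\cite{GLPPR21,PPR22}.
That method uses one auxiliary vertex for each possible component of the solution, whereas our components will be stars of unbounded size.

\begin{theorem}\label{t-fvs}
For every $s\geq 1$, the weighted variant of {\sc Feedback Vertex Set} is polynomial-time solvable on $sP_4$-free graphs.
\end{theorem}

\begin{proof}
Guess the set~$X$ given by Lemma~\ref{l-forest} for an induced forest of maximum weight.
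It then suffices to find a maximum weight collection of pairwise anti-complete induced stars in $G-X$, each joined to~$X$ by at most one edge.
Single vertices and edges count as stars.

\step{1}{Reduce to an independent set problem.}
A \emph{base} is a vertex, or an ordered pair $(c,c')$ of adjacent vertices, of $G-X$ that is joined to~$X$ by at most one edge.
Let~$V_\beta$ be the vertex set of a base~$\beta$.
An \emph{extension} of $(c,c')$ is a vertex $\ell\in N(c)\setminus N[X+c']$.
We define a graph~$\Gamma$ whose nodes represent vertex sets of~$G$.
For each base~$\beta$ there is a node~$\beta$, which represents~$V_\beta$ and has the weight of~$V_\beta$.
For each extension~$\ell$ of~$\beta$ there is a node $(\beta,\ell)$, which represents $V_\beta+\ell$ and has the weight of~$\ell$.
Nodes with different bases are adjacent if their sets touch.
Nodes $(\beta,\ell)$ and $(\beta,\ell')$ are adjacent if~$\ell$ and~$\ell'$ are.
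There are no other edges.

Every collection of stars as above gives an independent set of~$\Gamma$ of the same weight.
Conversely, grouping the nodes of an independent set by base gives such a collection of at least the same weight.
By Corollary~\ref{c-vc}, it remains to carry out the next step.

\step{2}{Show that $\Gamma$ is $s'P_4$-free for some $s'$ that depends only on $s$.}
Suppose that~$\Gamma$ contains sufficiently many pairwise anti-complete induced copies of~$P_4$.
By the sunflower lemma~\cite{ER60}, there are $s+4$ of them and a set~$Y$ of at most four bases such that the bases common to any two of the paths are exactly those in~$Y$.
Keep~$s$ paths that contain no node $\beta\in Y$.
The \emph{blob} of a node on these paths is~$\{\ell\}$ if the node is $(\beta,\ell)$ with $\beta\in Y$, and is the set it represents otherwise.

A base $\beta\in Y$ occurs on all $s+4$ paths, so~$V_\beta$ is anti-complete to the set of every node on them with a different base.
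Hence two nodes on the kept paths are adjacent exactly when their blobs touch, unless they share a base outside~$Y$.
In particular, blobs from different paths are anti-complete.
So for some kept path~$Q$, the union~$U$ of its blobs is $P_4$-free.

Suppose first that no two nodes of~$Q$ share a base outside~$Y$.
As blobs are connected, $U$ is connected, and the blobs of the two ends of~$Q$ are at distance at least~$3$ in~$G[U]$.
This gives an induced~$P_4$ in~$U$.
So two nodes of~$Q$ share a base $\beta=(c,c')\notin Y$.
Let $(\beta,\ell)\in Q$.
If a blob of~$Q$ with another base touched $V_\beta+\ell$ but not~$V_\beta$, it would contain a vertex~$z$ for which $z\ell cc'$ is an induced~$P_4$.
So the nodes with base~$\beta$ form a module of~$Q$.
The only module of~$P_4$ with at least two vertices is the whole path.
Thus~$Q$ consists of four nodes $(\beta,\ell)$, and their extensions induce a~$P_4$ in~$U$, a contradiction.\qed
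\end{proof}

The passage from a $P_4$-amiable family to {\sc Odd Cycle Transversal} is due to Galby et al.~\cite{GLMN26}.
We include the short argument.

\begin{theorem}\label{t-oct}
For every $s\geq 1$, the weighted variant of {\sc Odd Cycle Transversal} is polynomial-time solvable on $sP_4$-free graphs.
\end{theorem}

\begin{proof}
By Theorem~\ref{t-amiable}, we can guess $P_4$-free sets~$C_1$ and~$C_2$ that contain the two colour classes of an induced bipartite subgraph of maximum weight.
Form a graph~$\Gamma$ from disjoint weighted copies of~$G[C_1]$ and~$G[C_2]$ by joining the two copies of each vertex of $C_1\cap C_2$ with a \emph{cross edge}.
Independent sets of~$\Gamma$ correspond to pairs of disjoint independent sets $I_1\subseteq C_1$ and $I_2\subseteq C_2$.
A maximum weight independent set of a perfect graph can be found in polynomial time~\cite{GLS81}, so it suffices to show that~$\Gamma$ is perfect.

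An induced cycle of length at least~$5$ in~$\Gamma$ uses a positive even number of cross edges.
These form a matching and cut the cycle into paths with one or two edges each.
A path with one edge would lie on a $4$-cycle with its two cross edges, which is impossible.
So all these paths have two edges, and the cycle is even.
In the complement of a cycle of length at least~$7$, every edge lies in a triangle.
No cross edge does, so such an induced subgraph would lie in one of the two cographs, although it contains an induced~$P_4$.
By the Strong Perfect Graph Theorem~\cite{CRST06}, $\Gamma$ is perfect.\qed
\end{proof}

\section{The Case $\mathbf{H=sP_3}$}\label{s-p3}

We need two lemmas.
For independent sets~$L$, the first is due to Galby et al.~\cite{GLMN25}.
The proof follows the version of Farber's argument~\cite{Fa89} given by Lozin and Mosca~\cite{LM12}.

\begin{lemma}\label{l-cluster}
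Given an $sP_3$-free graph, one can compute in polynomial time a family of $P_3$-free sets such that every $P_3$-free set~$L$ whose components have at most four vertices is contained in a member.
\end{lemma}

\begin{proof}
We use induction on~$s$; for $s=1$ take~$\{V\}$.
Let $V=\{v_1,\ldots,v_n\}$ and $V_j=\{v_1,\ldots,v_j\}$.
A \emph{seed} is the pair $(0,\emptyset)$ or a pair $(j,X\cup C)$ of the following kind: $X\subseteq V_j$ is $P_3$-free, $|X|\leq 12$, and for some induced copy~$Q$ of~$P_3$, the set~$C$ belongs to the family for the $(s-1)P_3$-free graph $G[V_j\setminus N[Q\cup X]]$.
For each seed $(j,D)$, scan $v_{j+1},\ldots,v_n$, add each vertex to~$D$ if~$D$ stays $P_3$-free, and output the result.

Given~$L$, choose a seed $(j,D)$ with $L\cap V_j\subseteq D$ and~$j$ as large as possible.
Suppose that its scan rejects a vertex of~$L$, and let~$v_i$ be the first.
At that moment $L\cap V_{i-1}\subseteq D$, and $D+v_i$ contains an induced copy~$Q$ of~$P_3$ through~$v_i$.
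For $u\in Q\cap D$, the set $N[u]\cap D$ is a clique.
So~$Q$ touches at most three components of $L\cap V_i$, including that of~$v_i$.
Taking their union as~$X$ gives a seed $(i,D')$ with $L\cap V_i\subseteq D'$, a contradiction.\qed
\end{proof}

Both connected problems reduce to the following one.
Let~$C_1$ and~$C_2$ be $P_3$-free sets in~$G$.
The components of~$C_i$ are called \emph{$i$-cells}; we regard a $1$-cell and a $2$-cell as different even if they are equal as sets.
Each cell~$K$ comes with a list of subsets of~$K$ of size at most~$2$.
A \emph{selection} chooses one set from each list, so that the chosen sets are pairwise disjoint.
Its \emph{remainder} is the set of vertices of~$G$ that lie in no chosen set.

\begin{lemma}\label{l-select}
If~$G$ is $sP_3$-free, then in polynomial time one can find a selection whose remainder is non-empty, connected and as small as possible, or report that there is none.
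\end{lemma}

\begin{proof}
We may assume that $s\geq 2$.
Contract each component of $G-(C_1\cup C_2)$ to a single vertex, called a \emph{terminal}.
This gives an equivalent $sP_3$-free instance in which the terminals are independent.
Let~$S$ be an optimal remainder.
A cell~$K$ is a clique, so it meets at most one other cell.
Hence $|K\setminus S|\leq 4$, and we can guess $S\cap K$.

We maintain a known connected set $Z\subseteq S$ with no terminal in~$N(Z)$.
Initially~$Z$ consists of a guessed vertex of~$S$ and the terminals adjacent to it.
To \emph{absorb} a connected subset of~$S$, we add it to~$Z$, together with a shortest path in~$G[S]$ that joins it to~$Z$, and then add all terminals with a neighbour in the resulting set.
The path has fewer than~$4s$ vertices, so we can guess it.
To absorb a cell~$K$ means to absorb $S\cap K$.
Let $R=S\setminus N[Z]$; this set shrinks as~$Z$ grows.
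A \emph{connector} of a component~$B$ of~$R$ is a vertex of $S\cap N(Z)$ that is complete to~$B$.

\step{1}{Make every component of $R$ a clique with a connector.}
Guess and absorb a maximal collection of pairwise anti-complete induced copies of~$P_3$ in~$S$.
Now~$R$ is $P_3$-free.
As~$S$ is connected, there is a minimal set $Y\subseteq S\cap N(Z)$ in which every component of~$R$ without a connector has a neighbour.
For each $y\in Y$, some such component~$B_y$ has~$y$ as its only neighbour in~$Y$, and $B_y+y$ contains an induced~$P_3$.
So~$Y$ has no independent set of size~$s$, and hence meets fewer than~$2s$ cells.
Guess and absorb these cells.

Let~$B'$ be a component of the new set~$R$, contained in the old component~$B$.
Then~$B$ had a connector, or contains a vertex with a neighbour in~$Y$.
In either case, that vertex is a connector of~$B'$.

\step{2}{Separate the connectors.}
For $i\in\{1,2\}$, let $Y_i=S\cap N(Z)\cap C_i$.
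Obtain~$G_i$ from $G[R\cup Y_i]$ by contracting each non-empty set $Y_i\cap K$, where~$K$ is an $i$-cell, to a single vertex.
Then~$G_i$ is $sP_3$-free, and the contracted vertices form an independent set~$I_i$.
By Lemma~\ref{l-hit} with $t=3$ and $A=R$, there is a bounded set $Z_i\subseteq I_i\cup R$ such that $(R\setminus N_{G_i}[Z_i])\cup I_i$ is $P_3$-free in~$G_i$.
Having chosen both~$Z_1$ and~$Z_2$, guess and absorb the vertices and cells that they represent.
The set~$Z$ will not change again.

Each vertex of~$I_i$ now has neighbours in at most one component of~$R$.
For each component~$B$ of~$R$, let~$y_B$ be a connector of the component that contained~$B$ before this step; it is also a connector of~$B$.
Choose a set $B^-\subseteq B$ of at most three vertices that meets every cell met by~$B$ and contains the terminal of~$B$, if there is one.
Let~$L_i$ consist of all sets~$B^-$ and all vertices~$y_B$ that lie in~$C_i$.
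A vertex $y_B\in C_i$ has no neighbour in $R\setminus B$, and its $i$-cell contains no~$y_{B'}$ with $B'\neq B$.
So the components of~$L_i$ are cliques on at most four vertices.

\step{3}{Replace connectivity by local conditions.}
By Lemma~\ref{l-cluster}, we can guess $P_3$-free sets $D_1\supseteq L_1$ and $D_2\supseteq L_2$.
Let
\[
D=(D_1\cap D_2)\setminus N[Z]\quad\mbox{and}\quad Y^*=\{y\in N(Z)\mid y\in D_i\mbox{ whenever }y\in C_i\}.
\]
Then~$D$ contains every~$B^-$ and~$Y^*$ contains every~$y_B$.
For each component~$T$ of~$D$, call $T\cup(N(T)\cap Y^*)$ a \emph{gadget}.
The set $D\cup(Y^*\cap C_i)$ lies in~$D_i$ and is therefore $P_3$-free.
So for fixed~$i$, the sets $T\cup(N(T)\cap Y^*\cap C_i)$ are pairwise anti-complete cliques.
Hence each gadget meets at most one $i$-cell, and each $i$-cell meets at most one gadget.
Also, as $Y^*\subseteq C_1\cup C_2$, every vertex of $N(T)\cap Y^*$ is complete to~$T$.

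For a remainder~$S'$, call a gadget \emph{active} if it meets $S'\cap N(Z)$.
Consider the following conditions:
\begin{itemize}
\item[(a)] $Z\subseteq S'$;
\item[(b)] every terminal outside~$Z$ lies in an active gadget;
\item[(c)] every cell that meets $S'\setminus N[Z]$ contains a vertex of~$S'$ in an active gadget.
\end{itemize}
By the choice of the sets~$B^-$ and the vertices~$y_B$, the set~$S$ satisfies them.
Conversely, suppose that~$S'$ satisfies them.
Every vertex of~$S'$ in~$N(Z)$ or in an active gadget is joined to~$Z$ by a path in~$G[S']$.
By~(b) and~(c), so is every other vertex of~$S'$, and~$S'$ is connected.

\step{4}{Find a smallest remainder that satisfies (a)--(c).}
Join two cells if they intersect or meet a common gadget.
The resulting graph on the cells has maximum degree at most~$2$.
Whether a vertex lies in the remainder depends only on the choices at the cells containing it.
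So the disjointness of the chosen sets and conditions (a)--(c) split into constraints that each involve at most one cell and its neighbours.
We must maximize the sum of the sizes of the chosen sets, and each cell has~$O(n^2)$ choices.
This can be done by dynamic programming along each path or cycle of cells, remembering the choices at the first two cells and the two most recent ones.\qed
\end{proof}

\begin{theorem}\label{t-p3}
For every $s\geq 1$, {\sc Connected Feedback Vertex Set Extension} and {\sc Connected Odd Cycle Transversal Extension} are polynomial-time solvable on $sP_3$-free graphs.
\end{theorem}

\begin{proof}
Let $S\supseteq W$ be an optimal solution.
For the first problem, guess the set~$X$ given by Lemma~\ref{l-forest} for the forest $G-S$ with $t=3$.
By Lemma~\ref{l-cluster}, we can guess a $P_3$-free set~$C_1$ that contains $V\setminus(S\cup X)$, and we remove $X\cup W$ from it.
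Apply Lemma~\ref{l-select} to $G-X$ with $C_2=\emptyset$.
The list of a cell consists of its subsets of size at most~$2$ that are joined to~$X$ by at most one edge.
Every remainder is a feedback vertex set of~$G$ containing~$W$, and~$S$ is a remainder.

For the second problem, use Lemma~\ref{l-cluster} to guess $P_3$-free sets~$C_1$ and~$C_2$ that contain the two colour classes of $G-S$, and remove~$W$ from them.
Apply Lemma~\ref{l-select}, where the list of a cell consists of its subsets of size at most~$1$.
Every remainder is an odd cycle transversal containing~$W$, and~$S$ is a remainder.\qed
\end{proof}

\section{The Case $\mathbf{H=sP_1+P_5}$}\label{s-p5}

In this case we find a connected dominating set of the solution, which makes the connectivity condition redundant.
The dominating set may be a large clique, so we need to separate cliques from independent sets.
For $P_5$-free graphs, Bousquet, Lagoutte and Thomass\'e~\cite{BLT14} observed that Theorem~\ref{t-lvv} provides such a separation.

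\begin{lemma}\label{l-cs}
Given an $(sP_1+P_5)$-free graph, one can compute in polynomial time a family of sets such that, for every clique~$K$ and every independent set~$I$ disjoint from~$K$, some member contains~$K$ and is disjoint from~$I$.
\end{lemma}

\begin{proof}
If $|I|\leq s+1$, we guess the set $V\setminus I$.
Otherwise guess $X\subseteq I$ with $|X|=s$.
The graph $G-N[X]$ is $P_5$-free, and $I\setminus X$ extends to a maximal independent set of it with at least two vertices.
By Theorem~\ref{t-lvv}, we can guess a set~$\Omega$ that contains $K\setminus N[X]$ and at most one vertex of~$I$.
We guess that vertex too, and take $N(X)\cup(\Omega\setminus I)$.\qed
\end{proof}

\begin{theorem}\label{t-p5}
For every $s\geq 0$, {\sc Connected Feedback Vertex Set Extension} and {\sc Connected Odd Cycle Transversal Extension} are polynomial-time solvable on $(sP_1+P_5)$-free graphs.
\end{theorem}

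\begin{proof}
Let $S\supseteq W$ be an optimal solution.
For both problems, $V\setminus S$ is the union of two independent sets~$I_1$ and~$I_2$.

\step{1}{Guess a connected set $Z$ with $Z\subseteq S\subseteq N[Z]$.}
Suppose that~$S$ contains an induced copy~$Q$ of~$P_5$.
A maximal independent set of $S\setminus N[Q]$ has fewer than~$s$ vertices.
Join each of them to~$Q$ by a shortest path in~$G[S]$, which has fewer than $2s+5$ vertices.
Together with~$Q$, these paths form a suitable set~$Z$ of bounded size.

Otherwise, by Theorem~\ref{t-bt}, $G[S]$ has a dominating induced~$P_3$, which we guess, or a dominating clique~$K$.
In the latter case guess $d\in K$ and, by Lemma~\ref{l-cs}, sets $B_1,B_2\supseteq K$ with $B_i\cap I_i=\emptyset$.
Then $Z=B_1\cap B_2\cap N[d]$ is connected and $K\subseteq Z\subseteq S$.

\step{2}{Solve a weighted problem.}
Check that $W\subseteq N[Z]$.
Give weight~$1$ to the vertices of~$N[Z]$ and weight $n+1$ to all others.
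By Theorem~\ref{t-weighted}, we can find a minimum weight transversal~$S'$ of the required kind in $G-(Z\cup W)$.
Its weight is at most $|S\setminus(Z\cup W)|$, so $S'\subseteq N[Z]$.
Hence $S'\cup Z\cup W$ is a connected transversal of size at most~$|S|$.\qed
\end{proof}

\section{The Cases $\mathbf{H=P_6}$, $\mathbf{H=P_4+P_5}$ and $\mathbf{H=P_2+P_4}$}\label{s-hard}

Both of our reductions use the following idea.
The budget forces one set of vertices into every solution and keeps another set out of every solution.
We make the two sets complete to each other.
These edges destroy long induced paths, but they appear neither in~$G[S]$ nor in $G-S$.

\begin{theorem}\label{t-hardfvs}
{\sc Connected Feedback Vertex Set} is \NP-complete on $P_6$-free graphs and on $(P_4+P_5)$-free graphs.
\end{theorem}

\begin{proof}
The problem is in \NP.
We reduce from {\sc Satisfiability} with at most three occurrences of each variable~\cite{To84}.
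After eliminating variables that occur with only one sign, each literal occurs at most twice.
We may assume that at least one variable remains, and construct a graph~$G_1$ as follows.
\begin{enumerate}
\item For each literal~$\ell$, create vertices $y_\ell,a^1_\ell,a^2_\ell,b^1_\ell,b^2_\ell$.
Let~$Y$ be the set of these vertices.
Partition~$Y$ into the \emph{pairs} $\{y_\ell,y_{\neg\ell}\}$ and $\{a^h_\ell,b^h_\ell\}$, and let $q\geq 5$ be the number of pairs.
\item For each literal~$\ell$ and $h\in\{1,2\}$, create a vertex~$r^h_\ell$ adjacent to~$y_\ell$ and~$a^h_\ell$.
For each clause, create a vertex that is adjacent to~$b^h_\ell$ whenever the clause contains the $h$th occurrence of~$\ell$.
Create a vertex~$d$ complete to~$Y$.
Let~$R$ be the set of vertices created in this step, and let $k=|R|+q$.
\item For each pair, create $k+2$ vertices adjacent to both its members.
Let~$F$ be the set of these vertices, and make~$F$ complete to~$R$.
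\end{enumerate}
Obtain~$G_2$ from~$G_1$ by replacing each edge $da^2_\ell$ with the edge $r^1_\ell a^2_\ell$.
In both graphs, $Y$, $R$ and~$F$ are independent sets.

We claim that in both graphs, the feedback vertex sets of size at most~$k$ are exactly the sets consisting of~$R$ and one vertex from each pair.
Removing such a set leaves a disjoint union of stars.
Conversely, let~$S$ be a feedback vertex set with $|S|\leq k$.
For each pair, two of its $k+2$ neighbours in~$F$ lie outside~$S$.
So~$S$ misses at most one vertex of the union of~$R$ and that pair.
If~$S$ missed a vertex of~$R$, we would have $|S|\geq|R|-1+2q>k$.
The claim follows.

Suppose that the formula has a satisfying assignment.
Let~$S$ contain~$R$, the vertices $y_\ell,b^1_\ell,b^2_\ell$ for each true literal~$\ell$, and the vertices $a^1_\ell,a^2_\ell$ for each false literal~$\ell$.
In~$G_1$, the vertex~$d$ is complete to $S\cap Y$ and every vertex of~$R$ has a neighbour in $S\cap Y$, so~$S$ is connected.
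It is also connected in~$G_2$, where for false~$\ell$ the edge $da^2_\ell$ is replaced by the path $da^1_\ell r^1_\ell a^2_\ell$.

Now let~$S$ be a connected feedback vertex set of either graph with $|S|\leq k$, and make~$\ell$ true if $y_\ell\in S$.
Suppose that~$\ell$ is false.
Then $a^2_\ell\in S$, since~$r^2_\ell$ has a neighbour in~$S$.
Also $a^1_\ell\in S$: in~$G_1$ the vertex~$r^1_\ell$ has a neighbour in~$S$, and in~$G_2$ the set $\{r^1_\ell,a^2_\ell,r^2_\ell\}$ has a neighbour in the rest of~$S$.
So $b^1_\ell,b^2_\ell\notin S$.
As every clause vertex has a neighbour in~$S$, every clause contains a true literal.

To see that~$G_1$ is $P_6$-free, let~$Q$ be an induced path.
If~$Q$ meets both~$R$ and~$F$, then $Q\cap(R\cup F)$ is complete bipartite, so it is a subpath on at most three vertices.
As~$Y$ is independent, $|Q|\leq 5$.
If~$Q$ avoids~$R$, then it lies in a complete bipartite graph and $|Q|\leq 3$.
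If~$Q$ avoids~$F$ and contains~$d$, then $|Q\cap Y|\leq 2$, so $|Q|\leq 5$.
Finally, each component of $G_1-(F+d)$ is a star or a~$P_5$.

Suppose that~$G_2$ contains anti-complete induced paths~$Q$ and~$Q'$ on four and five vertices.
As $G_2-R$ is $P_4$-free, both meet~$R$, and so neither meets~$F$.
Each component of $G_2-(F+d)$ is a star, or has five vertices and contains a cycle.
So $d\in Q'$.
But each component of $G_2-N[d]$ is a single vertex or a path $r^1_\ell a^2_\ell r^2_\ell$, and none contains~$Q$.
Hence~$G_2$ is $(P_4+P_5)$-free.\qed
\end{proof}

The next graph is built from two complete bipartite graphs, in a similar way to the graph used in~\cite{CGKP15} for list colouring.

\begin{theorem}\label{t-hardoct}
{\sc Connected Odd Cycle Transversal} is \NP-complete on $(P_2+P_4)$-free graphs.
\end{theorem}

\begin{proof}
The problem is in \NP.
We reduce from {\sc Satisfiability}.
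Let the formula have variables $z_1,\ldots,z_p$ and~$m$ clauses.
By adding two variables, we may assume that $(z_1)$ and $(\neg z_2)$ are clauses.
Let $k=m+pm$, and construct~$G$ as follows.
\begin{enumerate}
\item For $1\leq i\leq p$, create sets $X_i=\{x_{i,1},\ldots,x_{i,m}\}$ and $Y_i=\{y_{i,1},\ldots,y_{i,m}\}$, and a set~$A_i$ of $k+1$ vertices complete to $X_i\cup Y_i$.
\item Create sets $X_0,Y_0,A_X,A_Y$ of $k+1$ vertices each.
Make~$A_X$ complete to~$X_0$ and~$A_Y$ complete to~$Y_0$.
\item Create a set $C=\{c_1,\ldots,c_m\}$.
Join~$c_j$ to~$x_{i,j}$ if the $j$th clause contains~$z_i$, and to~$y_{i,j}$ if it contains~$\neg z_i$.
\item Let $X=\bigcup_{i=0}^pX_i$, $Y=\bigcup_{i=0}^pY_i$ and $A=A_X\cup A_Y\cup\bigcup_{i=1}^pA_i$.
Make~$X$ complete to~$Y$ and~$A$ complete to~$C$.
\end{enumerate}

Given a satisfying assignment, let~$S$ consist of~$C$, the sets~$X_i$ with~$z_i$ true and the sets~$Y_i$ with~$z_i$ false.
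Then $|S|=k$.
No vertex of~$A$ has neighbours in both $X\setminus S$ and $Y\setminus S$, so $G-S$ is bipartite.
The set~$S$ meets both~$X$ and~$Y$, and every~$c_j$ has a neighbour in~$S$, so~$S$ is connected.

Conversely, let~$S$ be a connected odd cycle transversal with $|S|\leq k$, and $2$-colour $G-S$.
Every set of $k+1$ vertices has a vertex outside~$S$.
Because of~$X_0$ and~$Y_0$, we may assume that $X\setminus S$ has colour~$1$ and $Y\setminus S$ has colour~$2$.
Because of~$A_X$ and~$A_Y$, both colours occur in $A\setminus S$, so $C\subseteq S$.
For $1\leq i\leq p$ we have $X_i\subseteq S$ or $Y_i\subseteq S$, as otherwise $G-S$ has a triangle through~$A_i$.
These vertices use up the budget, so~$S$ consists of~$C$ and exactly one of~$X_i$ and~$Y_i$ for each $i\geq 1$.
Make~$z_i$ true if $X_i\subseteq S$.
Every~$c_j$ has a neighbour in~$S$, so every clause is satisfied.

Finally, the sets $A,C,X,Y$ are independent, and any two of them induce a disjoint union of complete bipartite graphs and isolated vertices, which is $P_4$-free.
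The ends of an edge~$uv$ lie in two different sets.
As~$A$ is complete to~$C$ and~$X$ is complete to~$Y$, the set $N[\{u,v\}]$ contains two of the four sets.
So $G-N[\{u,v\}]$ is $P_4$-free, and~$G$ is $(P_2+P_4)$-free.\qed
\end{proof}

We can now derive the two dichotomies.

\begin{proof}[of Theorems~\ref{t-dich1} and~\ref{t-dich2}]
The polynomial cases of Theorem~\ref{t-dich1} follow from Theorems~\ref{t-weighted} and~\ref{t-oct}, and those of Theorem~\ref{t-dich2} from Theorems~\ref{t-p3} and~\ref{t-p5}.
For the other cases, by Section~\ref{s-claw} we may assume that~$H$ is a linear forest that is not an induced subgraph of any $sP_1+P_5$.
If~$H$ is not an induced subgraph of any~$sP_4$, then it contains an induced~$P_6$ or $P_2+P_5$, and {\sc Odd Cycle Transversal} is \NP-complete by~\cite{DFJPPR20}.
If~$H$ is not an induced subgraph of any~$sP_3$, then it contains an induced~$P_6$ or $P_2+P_4$, and the connected variant is \NP-complete by~\cite{DFJPPR20} or Theorem~\ref{t-hardoct}.\qed
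\end{proof}

\section{Conclusions}\label{s-con}

We classified {\sc Odd Cycle Transversal} and {\sc Connected Odd Cycle Transversal} on $H$-free graphs for every graph~$H$.
The two classifications differ exactly when~$H$ contains an induced $P_2+P_4$ and is an induced subgraph of some~$sP_4$.

For feedback vertex sets the classification remains incomplete.
{\sc Connected Feedback Vertex Set} is open precisely when~$H$ contains an induced $P_2+P_4$ and is an induced subgraph of $sP_4$ or $sP_3+P_5$ for some~$s$.
For {\sc Feedback Vertex Set}, the quasi-polynomial algorithm of~\cite{GLPPR21} suggests that every linear forest gives a polynomial case, but we do not know this for $H=P_2+P_5$ or $H=P_7$.

The degree of the polynomial in Theorem~\ref{t-amiable} is large, mainly because of the constant in Lemma~\ref{l-hit}, and we have not tried to reduce it.
It would also be interesting to know whether that theorem holds with~$P_5$ in place of~$P_4$.
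Our proof relies on the laminar families of Lemma~\ref{l-traces}, which are specific to cographs.

\end{document}
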